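\documentclass[11pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}

\begin{document}

\title{Geometric RSK correspondence, dual weights and conservation of flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of O'Connell, Sepp\"al\"ainen and Zygouras that the geometric RSK correspondence preserves volume in logarithmic variables and turns the sum of the reciprocals of the input entries into the exponent of Givental's integrand. The output matrix has polymer partition functions in its last row and column, and the rest of it is the image of a smaller matrix of dual weights. The original and the dual weights come from summing one function on lattice edges in two ways. The theorem, including its free parameter, then follows by double counting and conservation of a flow. No Bender--Knuth transformations or non-intersecting paths are needed. The method also proves the corresponding theorems for symmetric matrices and for triangular arrays.
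\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Robinson--Schensted--Knuth (RSK) correspondence matches matrices of non-negative integers with pairs of Young tableaux of equal shape, and so proves the Cauchy identity for Schur functions \cite{fulton}. Its geometric version, due to Kirillov \cite{ki} and to Noumi and Yamada \cite{ny}, is a birational bijection $T$ of $(\R_{>0})^{n\times m}$. Corwin, O'Connell, Sepp\"al\"ainen and Zygouras \cite{cosz} found that Whittaker functions take the place of Schur functions for this map, and used this to solve the log-gamma polymer of \cite{s}.

O'Connell, Sepp\"al\"ainen and Zygouras \cite[Theorems 3.1 and 3.2]{osz} traced the connection to two properties of $T$. Write $T(W)=(t_{ij})$ and $p=n\wedge m$. Then:

(a) the map $(\log w_{ij})\mapsto(\log t_{ij})$ has Jacobian $\pm1$, and

(b) for every $s\in\C$, with $t_{0j}=t_{i0}=0$,
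\[
\sum_{i+j=p+1}\frac{s}{w_{ij}}+\sum_{i+j\ne p+1}\frac1{w_{ij}}
=\frac{s}{t_{11}}+\sum_{i,j}\frac{t_{i-1,j}+t_{i,j-1}}{t_{ij}} .
\]

In \cite{osz} the map $T$ is defined as a product of local moves. This makes (a) immediate, and the work lies in (b). For $s=1$ the proof there inserts one row at a time and follows a sequence of interpolating energies through the insertion. It uses the Bender--Knuth transformations, with several boundary cases, and the symmetry of $T$ under transposition. General $s$ is reached through the formula for $T$ in terms of non-intersecting paths, which rests on \cite{ny} and on a comparison of local moves with row insertion. Later treatments and extensions \cite{nz,boz,bfps} also work with local moves.

Here we argue by removing the last row and column of the output. Let $z_v$ be the polymer partition function at the cell $v$, and put the number $z_u/z_v$ on each lattice edge $u\to v$. The edges entering a cell add up to its reciprocal weight. The edges leaving it add up to the reciprocal of its \emph{dual weight}. The matrix $T(W)$ is the image of the matrix of dual weights, bordered by partition functions. Summing over all edges therefore reduces the case $s=1$ of (b) to the same statement for a smaller matrix, up to a boundary term, and that term is evaluated by conservation of a flow. Summing over the edges between two antidiagonals gives general $s$. The complete proof of (a) and (b), for the map as defined in \cite{osz}, consists of Theorems \ref{vp} and \ref{energy} and Proposition \ref{equiv}, and quotes no outside result.

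The description treats rows and columns alike. As a result the proof of (a) applies unchanged to symmetric matrices, for which \cite{osz} needs a separate recursion and Jacobian computation.

The ingredients have precedents. The recursion is a geometric counterpart of Viennot's shadow lines \cite{viennot} and Fulton's matrix-ball construction \cite[\S4.2]{fulton}. It is equivalent to the factorization of birational RSK given by Johnson and Liu \cite[\S5]{jl}, into an inverse transfer map and rowmotions on shrinking rectangles, and we claim no novelty for it. The transfer map goes back to Stanley \cite{stanley}, and its relation to birational rowmotion to Einstein and Propp \cite{ep}. The dual weights are those in Sepp\"al\"ainen's Burke property \cite[\S3]{s}. Galashin and Pylyavskyy \cite{gp} showed that birational rowmotion conserves the sum of edge ratios, and that the toggle relation at one vertex follows from those at the others; see also Grinberg and Roby \cite{gr}. Our identity \eqref{cross} and Lemma \ref{sweep} are versions of these facts. The contribution of this paper is the direct derivation, from the recursion, of (b) and of the symmetric and triangular results.

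The paper is organized as follows.

$\bullet$ Section \ref{wp} fixes notation for patterns and Whittaker functions. It is needed only for the corollaries.

$\bullet$ Section \ref{grsk} describes $T$ by dual weights, proves (a) and (b), and deduces the Cauchy identity for Whittaker functions.

$\bullet$ Section \ref{eq} checks that this map is the product of local moves defined in \cite{osz}.

$\bullet$ Sections \ref{sym} and \ref{tri} treat symmetric matrices and triangular arrays.

\section{Whittaker functions and patterns}\label{wp}

We follow the conventions of \cite[\S2]{osz}. For $h\ge n$, a \emph{pattern} of height $h$ is an array $P=(y_{k\ell})$ of positive numbers indexed by $1\le k\le h$, $1\le\ell\le k\wedge n$. Its \emph{shape} is its last row, a vector in $(\R_{>0})^n$. Let $\rho_k$ be the product of the entries in row $k$, and let $\rho_0=1$. For $\lambda\in\C^h$ put
\[
P^\lambda=\prod_{k=1}^h\Bigl(\frac{\rho_k}{\rho_{k-1}}\Bigr)^{\lambda_k},
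\qquad
\F_s(P)=\frac{s}{y_{nn}}+\sum_{k,\ell}\frac{y_{k-1,\ell}+y_{k+1,\ell+1}}{y_{k\ell}},
\]
where entries outside the pattern count as zero. Integration over the patterns of shape $x$ defines
\begin{equation}\label{psi}
\Psi^n_{\lambda;s}(x)=\int P^{-\lambda}e^{-\F_s(P)}\prod_{k<h}\prod_\ell\frac{dy_{k\ell}}{y_{k\ell}} .
\end{equation}
Here $s>0$, and $s=0$ is also allowed if $h=n$. In that last case \eqref{psi} is Givental's formula \cite{g} for the $GL(n,\R)$-Whittaker function, which we denote by $\Psi^n_\lambda$.

\section{Geometric RSK correspondence}\label{grsk}

Let
\[
B=\{1,\dots,n\}\times\{1,\dots,m\},\qquad B'=\{1,\dots,n-1\}\times\{1,\dots,m-1\},\qquad p=n\wedge m .
\]
The \emph{border} $H=B\setminus B'$ consists of the last row and the last column. Draw an edge $u\to v$ between cells of $B$ whenever $v-u$ is $(1,0)$ or $(0,1)$. Add a root $o$ with the single edge $o\to(1,1)$, and give every array the value $1$ at $o$.

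Let $W=(w_v)$ be a positive array on $B$. Its \emph{partition functions} $Z=(z_v)$ are defined by the recursion $z_v=w_v\sum_{u\to v}z_u$, that is, by
\begin{equation}\label{in}
\frac1{w_v}=\sum_{u:\,u\to v}\frac{z_u}{z_v},\qquad v\in B .
\end{equation}
Its \emph{dual weights} $W'=(w'_u)$ are defined by
\begin{equation}\label{out}
\frac1{w'_u}=\sum_{v:\,u\to v}\frac{z_u}{z_v},\qquad u\in B' .
\end{equation}
The geometric RSK map is given recursively by
\begin{equation}\label{rec}
T(W)=\begin{cases} Z&\text{on }H,\\ T(W')&\text{on }B'.\end{cases}
\end{equation}
The recursion stops at $p=1$, where $B'$ is empty and $T(W)=Z$. Proposition \ref{equiv} shows that \eqref{rec} agrees with the definition in \cite{osz}. As an example, the $3\times3$ matrix of ones has
\[
Z=\begin{pmatrix}1&1&1\\1&2&3\\1&3&6\end{pmatrix},\qquad
W'=\begin{pmatrix}1/2&2/3\\2/3&3/4\end{pmatrix},\qquad
T(W)=\begin{pmatrix}1/3&1/3&1\\1/3&1/2&3\\1&3&6\end{pmatrix}.
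\]

Call a change of positive variables a \emph{shear} if, for some ordering of the coordinates, the logarithm of each new coordinate is plus or minus the logarithm of the old one, plus a smooth function of the earlier old coordinates. A shear is a bijection. In logarithmic variables its Jacobian matrix is triangular, with determinant $\pm1$.

\begin{thm}\label{vp}
The map $T$ is a bijection of $(\R_{>0})^{n\times m}$ whose Jacobian in logarithmic variables is $\pm1$.
\end{thm}

\begin{proof}
By \eqref{in}, the map $Z\mapsto W$ is a shear, with the cells $(i,j)$ ordered by increasing $i+j$. By \eqref{out}, the map $Z\mapsto(W',Z|_H)$ is a shear, with the cells in the opposite order. The remaining step replaces $W'$ by $T(W')$, and is covered by induction on $p$.
\end{proof}

For a positive array $X$ define the \emph{energy}
\[
\E(X)=\sum_{u\to v}\frac{x_u}{x_v}.
\]
The edge at the root contributes $1/x_{11}$, so $\E(T(W))$ is the right side of (b) at $s=1$.

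\begin{thm}\label{energy}
For $W\in(\R_{>0})^{n\times m}$ and $T(W)=(t_{ij})$,
\begin{equation}\label{two}
\sum_{v\in B}\frac1{w_v}=\E(T(W))
\qquad\text{and}\qquad
\sum_{i+j=p+1}\frac1{w_{ij}}=\frac1{t_{11}} .
\end{equation}
Consequently {\rm(b)} holds for every $s\in\C$.
\end{thm}

\begin{proof}
Identity (b) is the first equation plus $s-1$ times the second. We prove both equations by induction on $p$. If $p=1$ then $T(W)=Z$, and both follow from \eqref{in}. Let $p\ge2$.

The antidiagonal $i+j=p$ lies in $B'$, and the edges leaving it are the edges entering the antidiagonal $i+j=p+1$. Sum $z_u/z_v$ over these edges. By \eqref{in}, \eqref{out} and induction,
\[
\sum_{i+j=p+1}\frac1{w_{ij}}=\sum_{i+j=p}\frac1{w'_{ij}}=\frac1{t_{11}} .
\]

Now sum $z_u/z_v$ over all edges, grouped first by $v$ and then by $u$:
\[
\sum_{v\in B}\frac1{w_v}
=\frac1{z_{11}}+\sum_{u\in B'}\frac1{w'_u}+\sum_{\substack{u\to v\\ u,v\in H}}\frac{z_u}{z_v}.
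\]
By induction, the middle term is the contribution to $\E(T(W))$ of the edges that end in $B'$. The last term is the contribution of the edges within $H$. The remaining edges go from the border of $B'$ to $H$. On the border of $B'$ we have $t_u=z'_u$, where $z'_u$ are the partition functions of $W'$. So it suffices to show that
\begin{equation}\label{cross}
\frac1{z_{11}}=\sum_{\substack{u\to v\\ u\in B',\ v\in H}}\frac{z'_u}{z_v}.
\end{equation}
Send a flow $z'_u/z_v$ along each edge $u\to v$ that meets $B'$. At each $v\in B'$ the inflow equals the outflow, because \eqref{in} for $W'$ and \eqref{out} give
\[
\sum_{u:\,u\to v}\frac{z'_u}{z_v}=\frac{z'_v}{w'_v\,z_v}=\sum_{r:\,v\to r}\frac{z'_v}{z_r}.
\]
Hence the flow into $B'$ equals the flow out of $B'$, and this is \eqref{cross}.
\end{proof}

To pass to Whittaker functions we also need the products of the output entries along diagonals.

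\begin{lem}\label{type}
If $(i,j)\in H$, then $\prod_{0\le k<i\wedge j}t_{i-k,j-k}=\prod_{a\le i,\,b\le j}w_{ab}$.
\end{lem}

\begin{proof}
For $(a,b)\in B'$, equations \eqref{in} and \eqref{out} give
\[
\frac{w_{a+1,b+1}}{w'_{ab}}=\frac{z_{ab}\,z_{a+1,b+1}}{z_{a+1,b}\,z_{a,b+1}} .
\]
The product of these ratios over $a<i$, $b<j$ telescopes to $z_{11}z_{ij}/(z_{i1}z_{1j})$. The weights in the first row and column of the $i\times j$ rectangle have product $z_{i1}z_{1j}/z_{11}$. Therefore
\[
\prod_{a\le i,\,b\le j}w_{ab}=z_{ij}\prod_{a<i,\,b<j}w'_{ab}.
\]
Here $z_{ij}=t_{ij}$. Either the last product is empty, or $(i-1,j-1)$ lies on the border of $B'$ and induction applies.
\end{proof}

The recursion \eqref{rec} commutes with transposition, so we may assume $n\ge m$. Cut $T(W)$ along the diagonal through $(n,m)$ into two patterns
\[
P=(t_{n-\ell+1,\,k-\ell+1})_{k,\ell},\qquad Q=(t_{k-\ell+1,\,m-\ell+1})_{k,\ell}
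\]
of heights $m$ and $n$. They share the shape $\sigma(W)=(t_{nm},t_{n-1,m-1},\dots,t_{n-m+1,1})$. Each edge within $B$ lies in exactly one of the two patterns, so the right side of (b) equals $\F_0(P)+\F_s(Q)$. By Lemma \ref{type},
\begin{equation}\label{pq}
P^{\lambda}=\prod_{i,j}w_{ij}^{\lambda_j},\qquad Q^{\nu}=\prod_{i,j}w_{ij}^{\nu_i}.
\end{equation}
We can now draw the conclusion of \cite[Corollaries 3.3--3.5]{osz}, in the same way as there.

\begin{cor}\label{cauchy}
Let $n\ge m$ and $s>0$, and let $\nu\in\C^n$, $\lambda\in\C^m$ satisfy $\Re(\nu_i+\lambda_j)>0$ for all $i,j$. The image under $\sigma$ of the measure
\[
\exp\Bigl(-\sum_{i+j=m+1}\frac s{w_{ij}}-\sum_{i+j\ne m+1}\frac1{w_{ij}}\Bigr)\prod_{i,j}w_{ij}^{-\nu_i-\lambda_j}\frac{dw_{ij}}{w_{ij}}
\]
is $\Psi^m_\lambda(x)\Psi^m_{\nu;s}(x)\prod_i dx_i/x_i$. In particular,
\[
\int_{(\R_{>0})^m}\Psi^m_\lambda(x)\Psi^m_{\nu;s}(x)\prod_{i=1}^m\frac{dx_i}{x_i}
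=s^{-\sum_{i=1}^m(\nu_i+\lambda_i)}\prod_{i,j}\Gamma(\nu_i+\lambda_j).
\]
\end{cor}

\begin{proof}
The total mass of the measure is a product of absolutely convergent gamma integrals, and equals the right side of the last display. By Theorems \ref{vp} and \ref{energy} and \eqref{pq}, its image under $T$ is
\[
P^{-\lambda}e^{-\F_0(P)}\,Q^{-\nu}e^{-\F_s(Q)}\prod_{i,j}\frac{dt_{ij}}{t_{ij}} .
\]
Integrate out the entries outside the shape, using Fubini's theorem and \eqref{psi}.
\end{proof}

For $n=m$ and $n=m+1$ these are, in the stated range of parameters, identities of Stade \cite{stade01,stade02}; see \cite[\S7]{osz} for the translation.

\section{Equivalence with the description by local moves}\label{eq}

We recall the definition of geometric RSK from \cite[\S3]{osz}. For $i,j\ge2$, the local move $l_{ij}$ acts on the $2\times2$ block with lower right corner $(i,j)$ by
\begin{equation}\label{move}
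\begin{pmatrix}a&b\\c&d\end{pmatrix}\longmapsto
\begin{pmatrix}(a/b+a/c)^{-1}&b\\c&d(b+c)\end{pmatrix}.
\end{equation}
If $i=1$ or $j=1$, then $l_{ij}$ multiplies the entry at $(i,j)$ by the entry at its unique predecessor; thus $l_{11}$ is the identity. Put
\[
\pi_i^j=l_{ij}\circ\dots\circ l_{i1},\qquad R_i^j=R_{i-1}^{j-1}\circ\pi_i^j,
\]
where $R_i^j$ is the identity if $i=0$ or $j=0$. The map of \cite{osz} is $L^{n,m}=R_n^m\circ\dots\circ R_1^m$. The next statement is in substance \cite[Proposition 5.4]{jl}.

\begin{prop}\label{equiv}
The map $L^{n,m}$ equals the map $T$ defined by \eqref{rec}.
\end{prop}

\begin{proof}
The map $R_{i-1}^{m-1}$ involves only the rows above row $i$, and $\pi_k^m$ involves only rows $k-1$ and $k$. They therefore commute for $k>i$, and
\[
L^{n,m}=L^{n-1,m-1}\circ(\pi_n^m\circ\dots\circ\pi_1^m),
\]
where $L^{n-1,m-1}$ acts on the entries in $B'$. It suffices to show that the product in parentheses turns $W$ into $W'$ on $B'$ and into $Z$ on $H$.

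This product applies each $l_{ij}$ once, in reading order. A cell $(i,j)$ is written first by $l_{ij}$ and, if it lies in $B'$, a second time by $l_{i+1,j+1}$. We claim that the first value is $z_{ij}$ and the second is $w'_{ij}$. When $l_{ij}$ is applied, those of the cells $(i-1,j-1)$, $(i-1,j)$, $(i,j-1)$ that exist have been written exactly once. By induction they hold their partition functions. So $l_{ij}$ writes $z_{ij}$ at $(i,j)$, by \eqref{in}. If $i,j\ge2$ it also writes $w'_{i-1,j-1}$ at $(i-1,j-1)$, by \eqref{out}.
\end{proof}

\section{Symmetric input matrix}\label{sym}

Let $n=m$ and let $W$ be symmetric. Then $Z$ and $W'$ are symmetric, and by induction so is $T(W)$. The following theorem contains \cite[Lemma 5.1(b) and Theorem 5.2]{osz}.

\begin{thm}\label{vpsym}
The map $T$ restricts to a bijection of the symmetric matrices with positive entries, and $(\log w_{ij})_{i\le j}\mapsto(\log t_{ij})_{i\le j}$ has Jacobian $\pm1$. Moreover,
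\begin{equation}\label{diag}
4^{\fl{n/2}}\prod_{i=1}^nw_{ii}=\prod_{i=1}^nt_{ii}^{(-1)^{n-i}} .
\end{equation}
\end{thm}

\begin{proof}
Transposition preserves $i+j$. The two maps in the proof of Theorem \ref{vp} are therefore still shears in the coordinates with $i\le j$, and the same induction applies.

On the diagonal, \eqref{in} and \eqref{out} read
\[
w_{11}=z_{11},\qquad w_{i+1,i+1}=\frac{z_{i+1,i+1}}{2z_{i,i+1}},\qquad w'_{ii}=\frac{z_{i,i+1}}{2z_{ii}}\qquad(1\le i<n).
\]
Multiplying these gives $4^{n-1}\prod_{i\le n}w_{ii}\prod_{i<n}w'_{ii}=z_{nn}=t_{nn}$. Since $n-1=\fl{n/2}+\fl{(n-1)/2}$, equation \eqref{diag} follows by induction.
\end{proof}

This yields the law of the shape found in \cite[Corollary 5.3]{osz}.

\begin{cor}
Let $\alpha\in\R^n$ and $\zeta\in\R$ satisfy $\alpha_i+\zeta>0$ for all $i$ and $\alpha_i+\alpha_j>0$ for $i\ne j$. The image under $\sigma$ of the measure
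\[
\prod_{i<j}w_{ij}^{-\alpha_i-\alpha_j}e^{-1/w_{ij}}\,\prod_iw_{ii}^{-\alpha_i-\zeta}e^{-1/(2w_{ii})}\,\prod_{i\le j}\frac{dw_{ij}}{w_{ij}}
\]
on symmetric matrices is
\[
4^{\fl{n/2}\zeta}\,e^{-1/(2x_n)}\,\Psi^n_\alpha(x)\prod_{i=1}^nx_i^{(-1)^i\zeta}\,\frac{dx_i}{x_i}.
\]
\end{cor}

\begin{proof}
By Theorem \ref{energy} and \eqref{pq}, the density is $P^{-\alpha}(\prod_iw_{ii})^{-\zeta}e^{-\E(T(W))/2}$. Since $P=Q$, we have $\E(T(W))/2=\F_0(P)+1/(2x_n)$, where $x=\sigma(W)$. Apply Theorem \ref{vpsym} and integrate out the entries off the diagonal.
\end{proof}

\section{Geometric RSK for triangular arrays}\label{tri}

Let $\Delta_n=\{(i,j):1\le j<i\le n\}$ with $n\ge2$, and call the cells $(i,i-1)$ the \emph{wall}. We keep the lattice edges within $\Delta_n$ and attach the root by the edge $o\to(2,1)$. For a positive array $X$ put
\[
\E^\triangle(X)=\sum_{u\to v}\frac{x_u}{x_v},\qquad
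\In_v(X)=\sum_{u:\,u\to v}\frac{x_u}{x_v},\qquad
\Out_v(X)=\sum_{r:\,v\to r}\frac{x_v}{x_r}.
\]

The map $T^\triangle$ of \cite[\S6]{osz} starts from an array $W$ on $\Delta_n$ and inserts the rows $N=2,\dots,n$ in turn. Inserting row $2$ changes nothing. For $N\ge3$ the insertion consists of steps $j=1,\dots,N-1$. For $j\le N-2$, step $j$ is $l_{N-j+1,1}\circ\dots\circ l_{N-1,j-1}\circ l_{Nj}$. Step $N-1$ multiplies $x_{N,N-1}$ by $x_{N,N-2}$. It also replaces $x_{i,i-1}$ by $x_{i,i-2}\,x_{i+1,i-1}/x_{i,i-1}$ for $i=N-2,N-4,\dots$ with $i\ge2$, where $x_{20}=1$.

We use the flow argument of Theorem \ref{energy} in the following form.

\begin{lem}\label{sweep}
Let $S\subset\Delta_{n-1}$. For each positive array $X$ on $\Delta_n$ there is a unique positive array $Y$ that agrees with $X$ off $S$ and satisfies $\In_v(Y)=\Out_v(X)$ for $v\in S$. The map $X\mapsto Y$ is a bijection with Jacobian $\pm1$ in logarithmic variables, and $\E^\triangle(Y)=\E^\triangle(X)$.
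\end{lem}

\begin{proof}
Replacing $x_v$ by $\Out_v(X)$ for all $v\in S$ is a shear, and so is replacing $y_v$ by $\In_v(Y)$ for all $v\in S$. The map $X\mapsto Y$ is the first followed by the inverse of the second.

The flow $y_u/x_v$ is conserved at each $v\in S$, since the inflow is $(y_v/x_v)\In_v(Y)$ and the outflow is $(y_v/x_v)\Out_v(X)$. As $X=Y$ off $S$, equating the flows into and out of $S$ gives
\[
\sum_{\substack{u\to v\\u\notin S,\ v\in S}}\frac{x_u}{x_v}
=\sum_{\substack{u\to v\\u\in S,\ v\notin S}}\frac{y_u}{y_v}.
\]
Add to this the equality $\sum_{v\in S}\Out_v(X)=\sum_{v\in S}\In_v(Y)$. The result says that the edges meeting $S$ contribute the same amount to $\E^\triangle(X)$ and to $\E^\triangle(Y)$. The other terms are unchanged.
\end{proof}

The following is \cite[Theorems 6.1 and 6.2]{osz}.

\begin{thm}
The map $T^\triangle$ has Jacobian $\pm1$ in logarithmic variables, and
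\[
\E^\triangle(T^\triangle(W))=\sum_{v\in\Delta_n}\frac1{w_v}.
\]
\end{thm}

\begin{proof}
By \eqref{move} and the rule on the wall, step $j$ in the insertion of row $N$ alters only the diagonal through $(N,j)$. It multiplies the entry at $(N,j)$ by the sum of the entries at its predecessors. It replaces each entry $x_v$ higher up on that diagonal by
\[
\frac{1}{\Out_v(X)}\sum_{u:\,u\to v}x_u ,
\]
where $X$ is the current array, except that it skips the wall cells $(i,i-1)$ with $N-i$ odd.

Let $X^k$ be the array whose entry at $(i,j)$ is the content of that cell just after row $(i+k)\wedge n$ has been inserted. Thus $X^{n-2}=T^\triangle(W)$. Consider the moment at which $v=(i,j)$ is treated during the insertion of row $i+k\le n$. Among its neighbors in $\Delta_{i+k}$, the cells $(i,j-1)$ and $(i+1,j)$ have already been treated in this insertion, while $(i-1,j)$ and $(i,j+1)$ have not. So the predecessors of $v$ hold their values in $X^k$. If $k\ge1$, then $v$ and its successors hold their values in $X^{k-1}$.

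For $k=0$ this gives $\In_v(X^0)=1/w_v$. Hence $X^0\mapsto W$ is a shear and $\E^\triangle(X^0)=\sum_v1/w_v$. For $k\ge1$ it shows that $X^{k-1}\mapsto X^k$ is the map of Lemma \ref{sweep}, with $S=\Delta_{n-k}$ if $k$ is even, and with $S$ equal to $\Delta_{n-k}$ minus the wall if $k$ is odd. Both assertions follow from the lemma.
\end{proof}

\end{document}
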